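# A short proof that braid groups are linear

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krammer proved that the Lawrence–Krammer representation $\rho\colon B_n\to \mathrm{GL}_m(\mathbb R[t^{\pm1}])$, $m=n(n-1)/2$, is faithful for every real $q$ with $0<q<1$. We give a short proof that starts from Artin's presentation and includes the existence of $\rho$. Realizing the module as a space of quadratic forms, we factor the matrices of $\sigma_k\sigma_l$ ($|k-l|>1$) and $\sigma_k\sigma_{k+1}\sigma_k$ into a diagonal matrix and a matrix free of $t$. This factorization gives the braid relations. Together with one inequality, it also shows that a braid whose matrix is polynomial in $t$ is positive, and faithfulness follows.

**Contents**

1. Introduction
2. Combinatorial preliminaries
3. The representation
4. Faithfulness

References

## 1. Introduction

*Statement and history of the problem.* The linearity problem asks whether the braid group $B_n$ embeds in a group of invertible matrices over a field. The first candidate was the Burau representation, but work of Moody [16], Long and Paton [15] and Bigelow [3] showed that it has a kernel for $n\ge5$. A recent preprint [2] gives a proof that it is faithful for $n=4$.

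The problem was solved by a representation $\rho$ due to Lawrence [14]. Krammer [12] proved it faithful for $n=4$, and Bigelow [4] and Krammer [13] did so for all $n$. Krammer's method was extended to other Artin groups and monoids in [6], [7], [17], and was later much shortened by Hée [9].

*The representation.* The representation has dimension $m=n(n-1)/2$ and depends on two units $q,t$ of a commutative ring. We use exactly the matrices of [13], and denote the standard row vectors by $y_{ij}$ ($1\le i<j\le n$). For distinct generators $\sigma_k,\sigma_l$, let $\Delta_{kl}$ be the common value of the two sides of the braid relation between them. Put $y_k=y_{k,k+1}$ and

$$
Y_{kl}=Y_{lk}=\begin{cases}\{y_k,\ y_l\}, & l>k+1;\\ \{y_k,\ y_l,\ y_{k,k+2}\}, & l=k+1.\end{cases}
$$

Let $D_{kl}$ be the diagonal matrix that multiplies the members of $Y_{kl}$ by $t$ and fixes the other $y_{ij}$.

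**Proposition A** (See 3.2 and 3.3). *Krammer's matrices define a representation $\rho$ of $B_n$, and $\rho\Delta_{kl}=D_{kl}S_{kl}$, where $S_{kl}$ is an invertible matrix not involving $t$.*

*Faithfulness.* A braid is *positive* if it is a product, possibly empty, of the generators $\sigma_k$. Take the ring to be $\mathbb R[t^{\pm1}]$, and let $q$ be any real number with $0<q<1$.

**Theorem B** (See 4.2). *A braid $x$ is positive if and only if all entries of $\rho x$ lie in $\mathbb R[t]$.*

This statement can also be deduced from Lemma 3.2 and Theorem 6.1 of [13]. We prove it directly, and the main theorem of [13] is an immediate consequence.

**Theorem C** (See 4.3). *The representation $\rho$ is faithful over $\mathbb R[t^{\pm1}]$ for each real $q$ with $0<q<1$, and also over $\mathbb Z[q^{\pm1},t^{\pm1}]$. In particular, $B_n$ is linear.*

*Comparison of methods.* A proof of linearity must show that $\rho$ is a homomorphism and that it is injective. Earlier proofs treat these as separate problems. Here Proposition A serves for both.

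In [13] the verification of the braid relations is left to the reader. It is carried out, for more general root systems, by case analysis in [6, §3] and [5, §§2–3]. One can instead obtain $\rho$ from the homology of configuration spaces [14], [4], the Birman–Murakami–Wenzl algebra [18], or quantum $\mathfrak{sl}_2$ [10]. We need only one linear substitution and two chains of products of linear forms.

Two known facts lie behind this construction. Krammer found that $t=1$ gives the symmetric square of the Burau representation [12, Proposition 3.2]; see also Kosyak [11]. The freedom to rescale the rows containing $t$ appears in [6] and [5]. I have not seen elsewhere the proof of the relations by products of linear forms, or the use of Proposition A to prove injectivity.

For injectivity, Bigelow uses intersections of curves. Krammer uses Garside's greedy form, the weak order on permutations, and half-permutations. The simplest earlier argument I know is Hée's, for which I rely on the account in [5, §2.2]. It passes to a monoid of binary relations and checks three conditions there. One induction then finds the possible first letters of a positive braid, and a second gives injectivity on positive braids. We replace these steps by one inequality and one minimal counterexample.

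Two ideas in Section 4 are borrowed. Nonnegativity at $t=0$ is Krammer's. Detecting a first letter from a zero row, using only two generators at a time, is Hée's. Since Hée's argument is already short, the larger saving is in the construction of $\rho$, which his criterion presupposes. His argument also covers other Artin monoids, whereas this paper treats braids only.

*Overview.* Section 2 proves the one fact about braids that we need. Section 3 constructs $\rho$ and proves Proposition A. Section 4 proves Theorems B and C. No proof depends on a cited result.

## 2. Combinatorial preliminaries

Let $n\geq2$. The group $B_n$ has generators $\sigma_1,\dots,\sigma_{n-1}$ and relations

$$
\sigma_k\sigma_l=\sigma_l\sigma_k\quad(|k-l|>1),\qquad \sigma_k\sigma_l\sigma_k=\sigma_l\sigma_k\sigma_l\quad(|k-l|=1).
$$

Write $B_n^+\subset B_n$ for the set of positive braids. The two sides of the relation show that

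$$
\Delta_{kl}\in\sigma_kB_n^+\cap\sigma_lB_n^+. \tag{1}
$$

Let $\ell\colon B_n\to\mathbb Z$ be the homomorphism taking every $\sigma_k$ to $1$. It is positive on $B_n^+-\{1\}$.

The next lemma and its proof are classical; compare [1], [8].

**Lemma 2.1.** *Every braid has the form $a^{-1}b$ with $a,b\in B_n^+$.*

*Proof.* Put $\delta=\sigma_1\cdots\sigma_{n-1}$. The relations give $\delta\sigma_k=\sigma_{k+1}\delta$ for $k<n-1$, so $\sigma_k=\delta^{k-1}\sigma_1\delta^{1-k}$ for all $k$. Substituting this in the definition of $\delta$ gives $\delta^n=(\sigma_1\delta)^{n-1}$. This element $\theta$ commutes with $\delta$ and $\sigma_1\delta$, which generate $B_n$, so it is central.

For each $k$ we can write $\theta=u\sigma_kv$ with $u,v$ positive. Then $\theta=u^{-1}\theta u=\sigma_kvu$, so $\sigma_k^{-1}\theta$ is positive. Hence, for any braid $x$, the braid $\theta^Nx$ is positive for large $N$. ∎

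## 3. The representation

Let $q,t$ be units of a commutative ring $R$. Matrices act on row vectors from the right, so $y_{ij}M$ is a row of $M$. Krammer's matrix $T_k$ for $\sigma_k$ has the following rows [13, (5) and (6)], where his $x^*_{ij}$ is our $y_{ij}$:

$$
\begin{aligned}
y_{ik}T_k&=(1-q)\,y_{ik}+y_{i,k+1}, & y_{i,k+1}T_k&=q\,y_{ik} && (i<k),\\
y_{k+1,j}T_k&=(1-q)\,y_{k+1,j}+q\,y_{kj}, & y_{kj}T_k&=y_{k+1,j} && (j>k+1),\\
y_{ij}T_k&=y_{ij} &&&& (i,j\notin\{k,k+1\}),
\end{aligned} \tag{2}
$$

and

$$
\begin{aligned}
y_kT_k=t\Big[\,q^2y_k&+q(q-1)\sum_{j>k+1}y_{kj}+(q-1)\sum_{i<k}q^{k-i+1}y_{i,k+1}\\
&+(q-1)^2\sum_{i<k,\ j>k+1}q^{k-i}y_{ij}\Big].
\end{aligned} \tag{3}
$$

We read these formulas as a change of variables in quadratic forms. Take commuting variables $w_1,\dots,w_{n-1}$, put $w_0=w_n=0$, and define

$$
e_i=w_i-qw_{i-1},\qquad f_i=w_{i-1}-w_i\qquad(1\le i\le n).
$$

Then

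$$
w_k=\sum_{i\le k}q^{k-i}e_i=\sum_{j>k}f_j. \tag{4}
$$

So every monomial $w_kw_l$ with $k\le l$ is a combination of the $m$ products $e_if_j$ with $i<j$. The quadratic forms make up a free module of rank $m$, so these products are a basis of it. From now on we identify

$$
y_{ij}=e_if_j\qquad(i<j).
$$

Let $S_k$ be the invertible substitution

$$
w_k\mapsto qw_{k-1}-qw_k+w_{k+1},
$$

the other variables being fixed. It is a Burau generator, and we write it on the right. It fixes $e_i$ and $f_i$ for $i\ne k,k+1$, since these do not contain $w_k$, and

$$
\begin{aligned}
e_kS_k&=e_{k+1}, &\qquad e_{k+1}S_k&=(1-q)e_{k+1}+qe_k,\\
f_{k+1}S_k&=qf_k, & f_kS_k&=(1-q)f_k+f_{k+1}.
\end{aligned} \tag{5}
$$

We also write $S_k$ for its matrix on the basis $\{y_{ij}\}$. Neither this matrix nor its inverse involves $t$. Let $D_k$ be the diagonal matrix that multiplies $y_k$ by $t$ and fixes the other basis vectors.

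**Lemma 3.1.** *We have $T_k=D_kS_k$. Moreover, $vT_k=vS_k$ for every quadratic form $v$ in which $w_k^2$ does not occur.*

*Proof.* For the basis vectors other than $y_k$, compare (2) with (5). For $y_k$, formulas (5) and (4) give

$$
\begin{aligned}
y_kS_k=qf_ke_{k+1}&=\big(qe_k+q(q-1)w_{k-1}\big)\big(qf_{k+1}+(q-1)w_{k+1}\big)\\
&=\Big(qe_k+(q-1)\sum_{i<k}q^{k-i}e_i\Big)\Big(qf_{k+1}+(q-1)\sum_{j>k+1}f_j\Big),
\end{aligned}
$$

which is the bracket in (3).

The only basis vector containing $w_k^2$ is $y_k$, where its coefficient is $1$. So the $y_k$-coordinate of any form is its coefficient of $w_k^2$. The second assertion follows. ∎

**Proposition 3.2.**

(a) *If $|k-l|>1$, then $S_kS_l=S_lS_k$ and $T_kT_l=D_{kl}\,S_kS_l$.*

(b) *If $|k-l|=1$, then $S_kS_lS_k=S_lS_kS_l$ and $T_kT_lT_k=D_{kl}\,S_kS_lS_k$.*

*Proof.* (a) Neither substitution involves the variable changed by the other, so they commute. Also $S_k$ fixes $y_l$ and preserves the coefficient of $w_l^2$, so it commutes with $D_l$. Hence $T_kT_l=D_kD_lS_kS_l=D_{kl}S_kS_l$.

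(b) To lighten the notation, shift all indices so that $\{k,l\}=\{1,2\}$. Thus $w_0,w_3$ now denote the neighbouring variables, or zero. By (5), both $S_1S_2S_1$ and $S_2S_1S_2$ take $e_1$ to $e_3$ and $f_3$ to $q^2f_1$. Both fix every variable other than $w_1=e_1+qw_0$ and $w_2=f_3+w_3$. So they are equal.

By (2), the span of the basis vectors outside $Y_{12}$ is stable under $T_1$ and $T_2$. There $T_1=S_1$, $T_2=S_2$ and $D_{12}=1$, so the second identity holds on this span. It remains to prove $T_kT_lT_k=t\,S_kS_lS_k$ on the span $W$ of $Y_{12}=\{e_1f_2,\ e_1f_3,\ e_2f_3\}$.

Put $e=e_2+(q-1)e_1$ and $f=qf_2+(q-1)f_3$, so that $eS_1=qe_1$ and $fS_2=qf_3$. Formulas (5) give two chains, in which an arrow labelled $i$ applies $S_i$ and powers of $q$ are omitted:

$$
\begin{aligned}
e\,f_3&\xrightarrow{\ 1\ }e_1f_3\xrightarrow{\ 2\ }e_1f_2\overset{1}{\Longrightarrow}e_2f_1\xrightarrow{\ 2\ }e_3f_1\xrightarrow{\ 1\ }e_3(f_1S_1),\\
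e_1f&\xrightarrow{\ 2\ }e_1f_3\xrightarrow{\ 1\ }e_2f_3\overset{2}{\Longrightarrow}e_3f_2\xrightarrow{\ 1\ }e_3f_1\xrightarrow{\ 2\ }(e_3S_2)f_1.
\end{aligned}
$$

A double arrow labelled $i$ starts at $y_i$, on which $T_i=tS_i$. A single arrow labelled $i$ starts at a product with a factor free of $w_i$, on which $T_i=S_i$ by Lemma 3.1. Any three consecutive arrows include exactly one double arrow. Therefore

$$
\begin{aligned}
T_1T_2T_1&=t\,S_1S_2S_1\quad\text{on }\ ef_3,\ e_1f_2,\ e_1f_3;\\
T_2T_1T_2&=t\,S_2S_1S_2\quad\text{on }\ e_1f,\ e_2f_3,\ e_1f_3.
\end{aligned}
$$

Each of these triples spans $W$. ∎

Write $S_{kl}$ for $S_kS_l$ in case (a) and for $S_kS_lS_k$ in case (b). The product $D_{kl}S_{kl}$ is symmetric in $k$ and $l$, and each $T_k=D_kS_k$ is invertible. This proves the following.

**Corollary 3.3.** *There is a representation $\rho\colon B_n\to\mathrm{GL}_m(R)$ with $\rho\sigma_k=T_k$. It satisfies $\rho\Delta_{kl}=D_{kl}S_{kl}$.* ∎

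## 4. Faithfulness

Let $R=\mathbb R[t^{\pm1}]$, and let $q$ be real with $0<q<1$. Call a braid $x$ *polynomial* if all entries of $\rho x$ lie in $\mathbb R[t]$. In that case let $\bar x$ be the real matrix obtained from $\rho x$ by setting $t=0$. Products of polynomial braids are polynomial, and $x\mapsto\bar x$ is multiplicative.

By (2) and (3), every positive braid $b$ is polynomial, and

$$
\bar b\ge0,\qquad y_k\,\bar\sigma_k=0. \tag{6}
$$

Inequalities between matrices or vectors are meant entry by entry.

**Lemma 4.1.** *Let $k\ne l$, and let $b=\sigma_lc$ with $c\in B_n^+$. If $y_k\bar b=0$, then $\Delta_{kl}^{-1}b$ is polynomial.*

*Proof.* By Corollary 3.3,

$$
\rho(\Delta_{kl}^{-1}b)=S_{kl}^{-1}D_{kl}^{-1}\,\rho b,
$$

and $S_{kl}^{-1}$ is a real matrix. So it suffices to show that $y\bar b=0$ for all $y\in Y_{kl}$. For $y_k$ this is the hypothesis, and for $y_l$ it follows from (6).

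If $|k-l|=1$, there is a third vector $z\in Y_{kl}$. By (2), $z\bar\sigma_l$ is $y_k$ or $qy_k$, while $y_k\bar\sigma_l\ge(1-q)y_k$. Hence

$$
0\le(1-q)\,z\bar\sigma_l\le y_k\bar\sigma_l .
$$

Multiplying on the right by $\bar c\ge0$ gives $0\le(1-q)\,z\bar b\le y_k\bar b=0$. ∎

**Theorem 4.2.** *A braid is polynomial if and only if it is positive.*

*Proof.* We have seen that positive braids are polynomial. Suppose the converse fails. By Lemma 2.1, there are $a,b\in B_n^+$ such that $x=a^{-1}b$ is polynomial but not positive. Among all such pairs choose one with $\ell(b)$ least.

Since $x$ is not positive, $a\neq1$, so $a\in\sigma_kB_n^+$ for some $k$. By (6), $y_k\bar b=y_k\bar a\,\bar x=0$. In particular $b\ne1$, so $b=\sigma_lc$ for some $l$ and some $c\in B_n^+$.

We have $b\notin\sigma_kB_n^+$, for otherwise we could cancel $\sigma_k$ from $a$ and $b$ and lower $\ell(b)$. Thus $l\ne k$, and by Lemma 4.1 the braid

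$$
\Delta_{kl}^{-1}b=(\sigma_l^{-1}\Delta_{kl})^{-1}\,c
$$

is polynomial. Here $\sigma_l^{-1}\Delta_{kl}$ is positive by (1), and $\ell(c)<\ell(b)$. By minimality, $\Delta_{kl}^{-1}b$ is positive. Then (1) gives $b\in\Delta_{kl}B_n^+\subset\sigma_kB_n^+$, a contradiction. ∎

**Theorem 4.3.** *For every real $q$ with $0<q<1$, the representation $\rho\colon B_n\to\mathrm{GL}_m(\mathbb R[t^{\pm1}])$ is faithful. So is the representation over the two-variable ring $\mathbb Z[q^{\pm1},t^{\pm1}]$, and $B_n$ embeds in $\mathrm{GL}_m(\mathbb R)$.*

*Proof.* If $\rho x=1$, then $x$ and $x^{-1}$ are polynomial, hence both positive by Theorem 4.2. So $\ell(x)=0$ and $x=1$.

The two-variable representation specializes to the one with $q=1/2$, so it too is faithful. Replacing its variables by two algebraically independent real numbers embeds $B_n$ in $\mathrm{GL}_m(\mathbb R)$. ∎
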